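\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Typical oriented trees in digraphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that almost every $n$-vertex oriented tree is contained in every digraph with chromatic number $(1+o(1))n$. This is asymptotically optimal, and is half of the chromatic number which Burr conjectured in 1980 to be sufficient for all trees. We also show that, among digraphs with bounded clique number, chromatic number $(1+o(1))n$ forces every $n$-vertex oriented tree with diameter $o(n/\log n)$.
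\end{abstract}

\section{Introduction}

Sumner conjectured in 1971 that an oriented tree with $n$ vertices can be found in any tournament with $2n-2$ vertices, and K\"uhn, Mycroft and Osthus~\cite{KMO2} proved this for large $n$. The factor 2 is needed for out-stars, but a long line of work has shown that it is unnecessary for most other trees. Benford and Montgomery~\cite{BM1} proved that $n+O(k)$ vertices are enough for a tree with $k$ leaves. K\"uhn, Mycroft and Osthus~\cite{KMO1} proved that $(1+o(1))n$ vertices are enough for a tree with bounded maximum degree, and Benford and Montgomery~\cite{BM2} extended this to maximum degree $o(n)$. For a typical tree no spare vertices are needed: strengthening a theorem of Bender and Wormald~\cite{BW}, Mycroft and Naia~\cite{MN} showed that almost every $n$-vertex oriented tree lies in every $n$-vertex tournament.

In 1980, Burr~\cite{Burr} proposed that Sumner's conjecture holds for a much more general reason. Call an oriented tree \emph{$c$-universal} if it is contained in every digraph whose underlying graph has chromatic number at least $c$. Burr conjectured that every $n$-vertex oriented tree is $(2n-2)$-universal, and proved that it is $(n-1)^2$-universal. This bound was roughly halved by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT}, reduced to $O(n^{3/2})$ by Bessy, Gon\c{c}alves and Reinald~\cite{BGR}, and recently reduced to $O(n\log n)$ by Fan, Lu and Chen~\cite{FLC}. Lu and Chen~\cite{LC} have since found a linear bound for the fractional chromatic number. The conjecture is known for some special trees, including directed paths, which are $n$-universal~\cite{Gallai,Roy}, and antidirected trees (see~\cite{RS} and the discussion in~\cite{FLC}).

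The results for tournaments suggest that, here too, the factor 2 might be needed only for exceptional trees. Their proofs use median orders or regularity, and so depend on the host being complete, whereas a digraph with chromatic number $n$ can be arbitrarily large and sparse. Nevertheless, we show that chromatic number alone accounts, asymptotically, for the behaviour of a typical tree.

\begin{theorem}\label{thm:main}
For each $\e>0$, the proportion of labelled $n$-vertex oriented trees which are $(1+\e)n$-universal tends to $1$ as $n\to\infty$.
\end{theorem}

Tournaments with $n-1$ vertices show that no $n$-vertex tree is $(n-1)$-universal, so the constant 1 is optimal. We deduce Theorem~\ref{thm:main} from an explicit sufficient condition on the tree (Theorem~\ref{thm:det}). On the way, we show that, for \emph{every} tree with small diameter, the factor 2 can only be caused by large cliques in the host.

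\begin{theorem}\label{thm:cliquefree}
For each $\e>0$ and $r\in\mathbb{N}$, there is some $C>0$ such that the following holds for all $n\geq 2$. Every digraph with clique number at most $r$ and chromatic number at least $(1+\e)n+Cd\log n$ contains a copy of every $n$-vertex oriented tree with diameter $d$.
\end{theorem}

The constant 1 is again optimal, even for $r=2$. Following Zykov~\cite{Zykov}, let $Z_1$ be a single vertex, and form $Z_{k+1}$ from disjoint copies of $Z_1,\ldots,Z_k$ by adding, for each choice of one vertex from each copy, a new vertex whose out-neighbours are the $k$ chosen vertices. Then $Z_{n-1}$ is triangle-free, and has chromatic number $n-1$ and maximum out-degree $n-2$. It therefore does not contain the $n$-vertex out-star.

Our proof of Theorem~\ref{thm:cliquefree} builds on the method of Fan, Lu and Chen~\cite{FLC}, who set aside vertices with chromatic number $O(\log n)$ in order to add one leaf to a tree. We add many leaves at once, and, using a theorem of Kostochka and Stiebitz~\cite{KS}, pay only $1+o(1)$ colours for each of them. The main new idea for Theorem~\ref{thm:main} is a way of using the cliques of the host. We pack cliques into layers so that any vertex with many neighbours in one layer, whatever the directions of these edges, can send subtrees on to fill almost all of the previous layer. The vertices with few neighbours in a layer span no large clique, and can moreover reuse the colours of that layer. Thus the same colours pay for two different embeddings of each part of the tree, one of which is always available.

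Our methods do not settle Burr's conjecture for all trees, even asymptotically. In particular, they lose $O(\log n)$ colours at each level of the tree, and so give nothing new for oriented paths.

Section~\ref{sec:prelim} contains our notation and the results we quote. We prove Theorem~\ref{thm:cliquefree} in Section~\ref{sec:cliquefree} and Theorem~\ref{thm:main} in Section~\ref{sec:main}, beginning each of these sections with a sketch.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Digraphs are finite and have no loops. Deleting one edge from each directed 2-cycle does not change the underlying graph, so we assume that there are no such cycles. Neighbours, cliques, average degree and the chromatic number $\chi$ all refer to the underlying graph. Thus a clique induces a tournament. A \emph{$+$-neighbour} is an out-neighbour and a \emph{$-$-neighbour} is an in-neighbour. We write $|G|$ for the number of vertices of $G$, and, for $X\subseteq V(G)$, we write $G[X]$ for the digraph induced on $X$, $G-X=G[V(G)\setminus X]$ and $\chi(X)=\chi(G[X])$. We let $[k]=\{1,\ldots,k\}$, and $\log$ denotes the natural logarithm.

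In a rooted forest, each vertex counts as its own ancestor and its own descendant. The \emph{height} of a vertex is the greatest distance from it to one of its descendants, and the height of a rooted tree is the height of its root. If $T$ is a rooted oriented tree and $x\in V(T)$, then $T_x$ is the subtree formed by the descendants of $x$. If $x$ is not the root, then its \emph{sign} is the symbol $\diamond\in\{+,-\}$ for which $x$ is a $\diamond$-neighbour of its parent.

We will embed trees in stages, and use the following language for a single stage. A \emph{signed forest} is a rooted forest in which every vertex, including each root, has a sign. Any set of non-root vertices in a rooted oriented tree induces a signed forest. Let $F$ be a signed forest, and suppose that each root of $F$ has been assigned a vertex of a digraph $G$, called its \emph{anchor}. Different roots may have the same anchor. A \emph{placement} of $F$ is an injection $\phi:V(F)\to V(G)$ such that, for each $x\in V(F)$ with sign $\diamond$, the vertex $\phi(x)$ is a $\diamond$-neighbour of the image of the parent of $x$, or of the anchor of $x$ if $x$ is a root.

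\subsection{Colourings and tournaments}

If every subgraph of a graph has average degree at most $2t$, then greedy colouring shows that its chromatic number is at most $2t+1$. Without large cliques, about half as many colours are enough. Indeed, Kostochka and Stiebitz~\cite{KS} (see also~\cite{KP}) proved the following for each fixed $r$. If a graph with clique number at most $r$ cannot be coloured from some lists of size $k-1$, while each of its proper induced subgraphs can, then it has average degree at least $2k-o(k)$. Applying this to a minimal uncolourable induced subgraph gives the form we need.

\begin{theorem}\label{thm:KS}
For each $\e>0$ and $r\in \mathbb{N}$ there is some $t_0$ such that the following holds for each $t\geq 0$. If a graph has clique number at most $r$, and each of its subgraphs has average degree at most $2t$, then it can be properly coloured from any lists with size at least $(1+\e)t+t_0$.
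\end{theorem}

Inside cliques we need only the following crude fact. It holds because a tournament with $2^m$ vertices has a transitive subtournament with $m$ vertices.

\begin{proposition}\label{prop:trans}
Every tournament with at least $2^m$ vertices contains every oriented forest with at most $m$ vertices.
\end{proposition}

\subsection{Probabilistic tools}

We use the following forms of Chernoff's bound and the local lemma (see, for example,~\cite{AS}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, and let $0<\e<1$ and $t>0$. If $\E X\leq t$, then $\P(X>(1+\e)t)\leq \exp(-\e^2t/3)$. If $\E X\geq t$, then $\P(X<(1-\e)t)\leq \exp(-\e^2t/3)$.
\end{lemma}

\begin{lemma}\label{lem:lll}
Consider finitely many events, each of which has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq 1$, then with positive probability none of the events occurs.
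\end{lemma}

\section{Proof of Theorem~\ref{thm:cliquefree}}\label{sec:cliquefree}

Suppose that an $n$-vertex tree $T$ is obtained from a tree $T'$ by adding $s$ out-leaves. We would like a set $R\subseteq V(G)$ with small chromatic number such that any copy of $T'$ in $G-R$ extends to a copy of $T$. A vertex with $n$ out-neighbours needs no help, so it is enough that every other vertex outside $R$ has $s$ out-neighbours in $R$. In Section~\ref{subsec:absorb} we find such a set $R$ which is a union of a few sets whose maximum out-degrees sum to little more than $s$. In Section~\ref{subsec:reservoir} we repeat this for each level of a forest. Theorem~\ref{thm:cliquefree} then follows from Theorem~\ref{thm:KS}.

\subsection{Absorbing sets}\label{subsec:absorb}

Three ingredients of the next proof come from Fan, Lu and Chen~\cite{FLC}. These are a fractional solution given by Brouwer's fixed point theorem, its rounding by the local lemma, and a division of the vertices into levels which controls their in-degrees. They treat the odd and even levels separately, which loses a factor of 2. To avoid this loss we use shifting, in the spirit of Baker~\cite{Baker}. We work in $q$ rounds, each of which ignores every $q$th level, so that each vertex is ignored only once.

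\begin{lemma}\label{lem:absorb}
Let $0<\e\leq 1/10$ and $q=\lceil 1/\e\rceil$. There is some $C>0$ such that the following holds for each $n\geq 2$, $s\geq C\log n$ and $\diamond\in\{+,-\}$. Every digraph $G$ has a vertex set $R=R_1\cup\ldots\cup R_q$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} For each $i\in[q]$, each vertex of $R_i$ has at most $(1+4\e)s/q$ $\diamond$-neighbours in $R_i$.
\item\label{A2} Each vertex of $G-R$ has at least $s$ $\diamond$-neighbours in $R$, or at least $n$ $\diamond$-neighbours in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reversing all the edges if necessary, assume that $\diamond=+$. Let $H$ be the subgraph of $G$ induced on the vertices with fewer than $n$ out-neighbours. Let $t=s/((1-\e)(q-1))$, so that
\begin{equation}\label{eq:t}
(1+\e)t\leq \frac{1+\e}{(1-\e)^2}\cdot\frac{s}{q}\leq (1+4\e)\frac{s}{q}.
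\end{equation}

For each $v\in V(H)$, let $w_v=\sum_{k\geq 0}(2n)^{-k}w_{v,k}$, where $w_{v,k}$ is the number of directed walks in $H$ with length $k$ which end at $v$. This converges, as $w_{v,k}\leq |H|n^k$. Considering the last edge of each walk gives
\[
\sum_{u:\,uv\in E(H)}w_u=2n(w_v-1)<2nw_v.
\]
Let $\lambda(v)=\lfloor \log_{2n}w_v\rfloor$. The inequality above has the following two consequences.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} If $uv\in E(H)$, then $\lambda(v)\geq \lambda(u)-1$.
\item\label{B2} Each $v\in V(H)$ has at most $(2n)^{q+2}$ in-neighbours $u\in V(H)$ with $\lambda(u)\geq \lambda(v)-q$.
\end{enumerate}

We choose disjoint sets $R_1,\ldots,R_q\subseteq V(H)$ in turn. Given $R_1,\ldots,R_{i-1}$, let $V_i$ be the set of vertices $v\in V(H)\setminus (R_1\cup\ldots\cup R_{i-1})$ with $\lambda(v)\not\equiv i \pmod q$, and take $R_i$ from the following claim.

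\begin{claim}\label{clm:round}
There is a set $R_i\subseteq V_i$ such that each vertex of $R_i$ has at most $(1+\e)t$ out-neighbours in $R_i$, and each vertex of $V_i\setminus R_i$ has at least $(1-\e)t$ out-neighbours in $R_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:round}]\renewcommand{\qedsymbol}{$\boxdot$}
Partition $V_i$ into the sets $B_j=\{v\in V_i: i+jq<\lambda(v)<i+(j+1)q\}$, $j\in\mathbb{Z}$. By~\ref{B1}, no edge is directed from $B_j$ to $B_{j'}$ if $j'<j$. We choose $R_i\cap B_j$ for the non-empty sets $B_j$ in decreasing order of $j$. Once $R_i\cap B_j$ has been chosen, the number of out-neighbours in $R_i$ of each vertex of $B_j$ is therefore fixed.

Let $B=B_j$ be the current set. For each $v\in B$, let $b_v$ be the number of out-neighbours of $v$ which have already been put into $R_i$, and, for $p\in[0,1]^B$, let
\[
\mu_v(p)=b_v+\sum_{u\in B:\,vu\in E(H)}p_u.
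\]
The map from $[0,1]^B$ to itself which replaces each $p_v$ by $\min\{1,\max\{0,p_v+t-\mu_v(p)\}\}$ is continuous, and so has a fixed point $p$ by Brouwer's theorem. For this $p$, we have $\mu_v(p)\leq t$ whenever $p_v>0$, and $\mu_v(p)\geq t$ whenever $p_v<1$.

Put each $v\in B$ into $R_i$ independently with probability $p_v$. Let $X_v$ be the resulting number of out-neighbours of $v$ in $R_i$, so that $\E X_v=\mu_v(p)$. Let $E_v$ be the event that either $p_v>0$ and $X_v>(1+\e)t$, or $p_v<1$ and $X_v<(1-\e)t$. By Lemma~\ref{lem:chernoff}, $\P(E_v)\leq 2\exp(-\e^2t/3)$. The event $E_v$ is determined by the choices at the out-neighbours of $v$ in $B$. By~\ref{B2}, it is therefore mutually independent of all but at most $n(2n)^{q+2}$ of the other events. As $t\geq (C\log n)/q$, Lemma~\ref{lem:lll} applies if $C$ is large enough in terms of $\e$. Take an outcome with positive probability in which no event $E_v$ occurs. In it, each $v\in B\cap R_i$ has $p_v>0$ and each $v\in B\setminus R_i$ has $p_v<1$, so the vertices of $B$ have the required property.
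\end{proof}

Now, \ref{A1} follows from~\eqref{eq:t}. Each vertex $v\in V(H)\setminus R$ lies in $V_i\setminus R_i$ for $q-1$ values of $i\in[q]$, and so has at least $(q-1)(1-\e)t=s$ out-neighbours in $R$. By the definition of $H$, this gives~\ref{A2}.
\end{proof}

\subsection{Reservoirs}\label{subsec:reservoir}

We now consider sets which allow a whole forest to be added to a partial embedding.

\begin{defn}
Let $F$ be a signed forest and let $G$ be a digraph. A set $R\subseteq V(G)$ is an \emph{$n$-reservoir for $F$ in $G$} if, for every $U\subseteq V(G)\setminus R$ with $|U|+|F|\leq n$, and every choice of anchors in $U$, there is a placement of $F$ whose image lies in $V(G)\setminus U$.
\end{defn}

Here $U$ should be thought of as the set of vertices which have already been used. For any such $U$ we can also place any union of components of $F$, by giving the other components arbitrary anchors and then discarding them. Reservoirs can be combined as follows.

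\begin{proposition}\label{prop:combine}
Let $F$ be a signed forest, and let $F'$ be an induced subforest of $F$ which contains all the ancestors of each of its vertices. Suppose that $R$ is an $n$-reservoir for $F-V(F')$ in $G$, and $R'$ is an $n$-reservoir for $F'$ in $G-R$. Then $R\cup R'$ is an $n$-reservoir for $F$ in $G$.
\end{proposition}

\begin{proof}
Given $U$ and the anchors, place $F'$ in $G-R$ avoiding $U$, and add its image to $U$. The enlarged set is still disjoint from $R$. Give each root of $F-V(F')$ which has a parent in $F'$ the image of that parent as its anchor, and place $F-V(F')$.
\end{proof}

\begin{lemma}\label{lem:reservoir}
Let $0<\e\leq 1/10$ and $q=\lceil 1/\e\rceil$. There is some $C>0$ such that the following holds for each $n\geq 2$ and $h\in\mathbb{N}$. Let $F$ be a signed forest in which every vertex has height less than $h$, and let $G$ be a digraph. Then there is an $n$-reservoir $R=R_1\cup\ldots\cup R_{2hq}$ for $F$ in $G$, and there are $t_1,\ldots,t_{2hq}\geq 0$, with the following properties.
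\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} For each $i\in[2hq]$, every subgraph of $G[R_i]$ has average degree at most $2t_i$.
\item\label{C2} $\sum_{i\in [2hq]}t_i\leq (1+4\e)|F|+Ch\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that the set $R$ from Lemma~\ref{lem:absorb} is an $n$-reservoir for any forest consisting of at most $s$ isolated vertices with sign $\diamond$. Indeed, we can greedily place into $R$ those vertices whose anchors have at least $s$ $\diamond$-neighbours in $R$. By~\ref{A2}, each remaining anchor has at least $n$ $\diamond$-neighbours, so the remaining vertices can then be placed greedily as well.

Partition $V(F)$ into $2h$ sets $S_1,\ldots,S_{2h}$ according to height and sign, listed so that the heights do not decrease. Then $S_j$ consists of vertices with the same sign which have no children in $F-(S_1\cup\ldots\cup S_{j-1})$. Let $C'$ be the constant from Lemma~\ref{lem:absorb}, and let $s_j=|S_j|+C'\log n$. For $j=1,\ldots,2h$ in turn, apply that lemma to the current digraph, with $s=s_j$ and the sign of $S_j$, and delete the $q$ sets which it provides. By repeated use of Proposition~\ref{prop:combine}, the union of all the deleted sets is an $n$-reservoir for $F$ in $G$. For each set $R_i$ deleted at step $j$, let $t_i=(1+4\e)s_j/q$. Then~\ref{C1} follows from~\ref{A1}, and~\ref{C2} holds with $C=3C'$.
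\end{proof}

Taking $\e=1/10$ and colouring each set $R_i$ with at most $2t_i+1$ colours gives the following bound, which we will apply to small parts of a tree.

\begin{corollary}\label{cor:crude}
There is an absolute constant $C_0$ such that the following holds for each $n\geq 2$ and $h\in\mathbb{N}$. If $F$ is a signed forest in which every vertex has height less than $h$, then every digraph contains an $n$-reservoir $R$ for $F$ with $\chi(R)\leq 3|F|+C_0h\log n$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:cliquefree}}

\begin{proof}[Proof of Theorem~\ref{thm:cliquefree}]
It is enough to prove this for $\e\leq 1/10$ with $1+6\e$ in place of $1+\e$. Let $G$ be the digraph and let $T$ be the tree. Root $T$ at any vertex $\rho$ and let $F=T-\rho$, so that every vertex of $F$ has height less than $d$. Take the reservoir $R$ given by Lemma~\ref{lem:reservoir} with $h=d$. By Theorem~\ref{thm:KS}, \ref{C1} and~\ref{C2}, if $C$ is large enough in terms of $\e$ and $r$, then
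\[
\chi(R)\leq \sum_{i\in[2dq]}\lceil (1+\e)t_i+t_0\rceil<(1+6\e)n+Cd\log n\leq \chi(G).
\]
Thus there is some $v\in V(G)\setminus R$. Embed $\rho$ to $v$, and place $F$ with $U=\{v\}$ and every anchor equal to $v$. This gives a copy of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A typical tree $T$ consists of a small core together with pendant subtrees of bounded size. We divide these subtrees into $L$ forests $F_1,\ldots,F_L$ of nearly equal size, and aim to spend about $n/L$ colours on each of them. To do this, we find layers $K_0,\ldots,K_L$ in the host $G$. Each layer is a disjoint union of cliques, called tiles, and has chromatic number at most about $n/L$. Each vertex of $K_j$ has slightly more than $n/L$ neighbours in $K_{j-1}$.

Consider a component of $F_j$ which is to be attached to a vertex $u$. If $u$ has many neighbours in $K_j$, then we will send the component through a tile of $K_j$ and embed almost all of it in $K_{j-1}$. We control neither the directions of the edges that we must use, nor the position of their ends within the tiles. However, a typical tree has vertices which suit each possibility, called gates, close to the top of each branch, and we can wait for a suitable gate before crossing. As a result, we can continue until almost all the neighbours in $K_{j-1}$ of some vertex of $K_j$ have been used.

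The vertices with few neighbours in $K_j$ will induce a digraph with bounded clique number. Within this digraph we find a reservoir for $F_j$ with chromatic number about $n/L$, as in Section~\ref{sec:cliquefree}. As its vertices have few neighbours in $K_j$, this reservoir can share its colours with $K_j$. Thus both cases are covered for the price of one.

We define gates and state our sufficient condition in Section~\ref{subsec:gates}. We construct the layers in Section~\ref{subsec:layers}, and show that the condition is sufficient in Section~\ref{subsec:det}. Finally, in Section~\ref{subsec:random}, we show that almost every tree satisfies it.

\subsection{Gates and deep vertices}\label{subsec:gates}

A \emph{type} is one of the four pairs $(\diamond,\circ)\in\{+,-\}^2$.

\begin{defn}
Let $T$ be a rooted oriented tree. A non-root vertex is a \emph{$(\diamond,\circ)$-gate} if it has sign $\diamond$ and all of its children have sign $\circ$. A vertex $w$ is \emph{$m$-deep} if, for all types $\tau$ and $\tau'$, there are a $\tau$-gate $x$ and a $\tau'$-gate $y$ such that $|T_x|\leq m$, $y$ is a descendant of $x$ at distance at least 2 from $x$, and $w$ is a descendant of $y$.
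\end{defn}

In the following theorem, $C_0$ is the constant from Corollary~\ref{cor:crude}.

\begin{theorem}\label{thm:det}
Let $0<\e\leq 1/10$ and $h,m\in\mathbb{N}$, let $\eta=\e^3/(1000h)$, and let $n$ be sufficiently large in terms of $\e$, $h$ and $m$. Let $T$ be an $n$-vertex rooted oriented tree with height $d$ such that
\begin{enumerate}[label=\textup{\textbf{D\arabic*}}]
\item\label{D1} at most $\e n$ vertices of $T$ have height at least $h$, and
\item\label{D2} at most $\eta n$ vertices of $T$ are not $m$-deep.
\end{enumerate}
Then $T$ is $((1+12\e)n+C_0d\log n)$-universal.
\end{theorem}

\subsection{Layers of tiles}\label{subsec:layers}

The layers are found by a greedy process.

\begin{lemma}\label{lem:layers}
Let $r,s,L\in\mathbb{N}$. Every digraph $G$ has disjoint, possibly empty, vertex sets $K_0,\ldots,K_L$, each of which is partitioned into cliques with $r$ vertices (its \emph{tiles}), such that the following hold with $K=K_0\cup\ldots\cup K_L$.
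\begin{enumerate}[label=\textup{\textbf{E\arabic*}}]
\item\label{E1} For each $0\leq j\leq L$, $\chi(K_j)\leq s+r$.
\item\label{E2} For each $j\in[L]$, every vertex of $K_j$ has at least $s$ neighbours in $K_{j-1}$.
\item\label{E3} For each $j\in[L]$, the vertices outside $K$ with fewer than $s$ neighbours in $K_j$ induce a digraph with clique number at most $(L+1)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0=V(G)$, and do the following for $j=0,\ldots,L$ in turn. Start with $K_j=\emptyset$. While $W_j\setminus K_j$ contains an $r$-vertex clique in which each vertex has fewer than $s$ neighbours in $K_j$, add such a clique to $K_j$ as a tile. When this is no longer possible, let $W_{j+1}$ be the set of vertices in $W_j\setminus K_j$ with at least $s$ neighbours in $K_j$, and let $X_j=W_j\setminus(K_j\cup W_{j+1})$. Note that $X_j$ contains no $r$-vertex clique.

Colouring the tiles of $K_j$ greedily, in the order in which they were added, gives~\ref{E1}. As $K_j\subseteq W_j$, we have~\ref{E2}. A vertex outside $K$ with fewer than $s$ neighbours in $K_j$ is not in $W_{j+1}$, and hence lies in $X_0\cup\ldots\cup X_j$. This gives~\ref{E3}.
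\end{proof}

Given these layers and a vertex $u\notin K$, call $v\in K_j$ a \emph{$(\diamond,\circ)$-entry for $u$} if $v$ is a $\diamond$-neighbour of $u$, and $v$ has at least $(r-1)/2$ $\circ$-neighbours in its own tile. As tiles are tournaments, every neighbour of $u$ in $K_j$ is a $\tau$-entry for $u$ for some type $\tau$. We now show how to send a subtree through $K_j$ and into $K_{j-1}$.

\begin{lemma}\label{lem:route}
Let $0<\e\leq 1/10$, $m\in\mathbb{N}$ and $r\geq 2^{m+5}/\e$, and let $K_0,\ldots,K_L$ be as in Lemma~\ref{lem:layers}. Let $j\in[L]$, and let $U\subseteq V(G)$ satisfy
\begin{equation}\label{eq:space}
|U\cap K_{j-1}|\leq (1-\e)(s-4mr).
\end{equation}
Let $\tau$ be a type, and suppose that $K_j$ contains more than $5|U\cap K_j|$ $\tau$-entries for a vertex $u\notin K$. Let $x$ be a $\tau$-gate in a rooted oriented tree $T$ with $|T_x|\leq m$, and suppose that no other ancestor $x'$ of $x$ with $|T_{x'}|\leq m$ is a $\tau$-gate.

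Then there is a placement of $T_x$ in $(K_{j-1}\cup K_j)\setminus U$, with anchor $u$, in which no $m$-deep vertex is placed in $K_j$.
\end{lemma}

\begin{proof}
Let $\tau=(\diamond,\circ)$. At most $4|U\cap K_j|$ vertices of $K_j$ lie in tiles with at least $r/4$ vertices in $U$. Therefore, there is a $\tau$-entry $v\in K_j\setminus U$ for $u$ whose tile has fewer than $r/4$ vertices in $U$. Let $A$ be the set of $\circ$-neighbours of $v$ in this tile which are not in $U$, so that $|A|\geq r/4-1\geq 2^{m+2}$.

Call a vertex of $K_{j-1}\setminus U$ \emph{open} if its tile has at least $\e r$ vertices outside $U$. In each tile of $K_{j-1}$, at least a $(1-\e)$-proportion of the vertices which are not open are in $U$. Thus, by~\eqref{eq:space}, at most $s-4mr$ vertices of $K_{j-1}$ are not open, and so, by~\ref{E2}, each $a\in A$ has at least $4mr$ open neighbours.

Call an open vertex \emph{$\circ'$-open} if it has at least $2^m$ $\circ'$-neighbours in its tile which are not in $U$. As $(\e r-1)/2\geq 2^m$, each open vertex is $+$-open or $-$-open. Hence, for each $a\in A$, there is a type $(\diamond',\circ')$ such that $a$ has at least $mr$ $\diamond'$-neighbours which are $\circ'$-open. Take a set $A'\subseteq A$ with $|A'|\geq 2^m$ for which this holds with a common type $\tau'=(\diamond',\circ')$.

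Let $M$ be the set of vertices $w\in V(T_x)\setminus\{x\}$ such that the path from $x$ to $w$ contains no $\tau'$-gate at distance at least 2 from $x$. By the assumption on the ancestors of $x$, no vertex of $M\cup\{x\}$ is $m$-deep. Place $x$ at $v$, and use Proposition~\ref{prop:trans} to embed $T[M]$ into the tournament $G[A']$. The children of $x$ lie in $M$ and have sign $\circ$, so the edges at $x$ are embedded correctly.

The remainder of $T_x$ consists of at most $m$ disjoint trees $T_y$, where each such $y$ is a $\tau'$-gate whose parent is in $M$. The image of this parent has $\circ'$-open $\diamond'$-neighbours in at least $m$ different tiles. We can therefore place each $y$ at such a neighbour, using a different tile for each $y$. Finally, for each $y$, use Proposition~\ref{prop:trans} to embed $T_y-y$ among the $\circ'$-neighbours of the image of $y$ which are in its tile and not in $U$. As the children of $y$ have sign $\circ'$, this completes the placement.
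\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}\label{subsec:det}

We will remove from $G$ the layers and then a sequence of reservoirs, and show that some vertex is left. We then use the reservoirs in the reverse of the order in which they were removed, and finish the embedding inside the layers.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $G$ be a digraph with $\chi(G)\geq (1+12\e)n+C_0d\log n$. Set
\[
L=q=\lceil 1/\e\rceil,\qquad r=\lceil 2^{m+5}/\e\rceil,\qquad s=\lceil (1+3\e)n/L\rceil\qquad\text{and}\qquad\theta=24\eta n.
\]
As $L=q\leq 1.1/\e$, the choice of $\eta$ gives
\begin{equation}\label{eq:theta}
2hq\theta\leq \frac{\e n}{10L}.
\end{equation}
In particular, $\theta\leq s$ and $\eta n\leq \e n/(10L)$. In this proof all reservoirs are $n$-reservoirs, and the constants implicit in $O(\cdot)$ depend only on $\e$, $h$ and $m$.

Let $\rho$ be the root of $T$. Let $F$ be the signed forest induced on the vertices $x$ with $|T_x|\leq m$, and let $T_0=T-V(F)$, which is a subtree containing $\rho$. No vertex of $T_0$ is $m$-deep, so $|T_0|\leq \eta n$ by~\ref{D2}. Distribute the components of $F$ into forests $F_1,\ldots,F_L$ so that
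\begin{equation}\label{eq:Fj}
|F_j|\leq n/L+m\quad\text{for each }j\in[L].
\end{equation}
For each $j\in[L]$, let $F_j'$ be the subforest of $F_j$ induced on its vertices with height at least $h$. For each type $\tau$, let $F_j^\tau$ be the subforest of $F_j$ induced on the vertices which have no $\tau$-gate among their ancestors in $F_j$. No vertex of $F_j^\tau$ is $m$-deep. Thus, by~\ref{D1} and~\ref{D2}, for each type $\tau$,
\begin{equation}\label{eq:small}
\sum_{j\in[L]}|F_j'|\leq \e n\qquad\text{and}\qquad \sum_{j\in[L]}|F_j^\tau|\leq \eta n.
\end{equation}

Take $K_0,\ldots,K_L$ and $K$ from Lemma~\ref{lem:layers}, and let $G_1=G-K$. For $j=1,\ldots,L$ in turn, we form $G_{j+1}$ from $G_j$ as follows. Let $Z_j$ be the set of vertices of $G_j$ with fewer than $\theta$ neighbours in $K_j$. Partition $V(G_j)\setminus Z_j$ into four sets $Y_j^\tau$, indexed by the types, so that
\begin{equation}\label{eq:entries}
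\text{for each $u\in Y_j^\tau$, the set $K_j$ contains at least $\theta/4=6\eta n$ $\tau$-entries for $u$.}
\end{equation}
Then choose the following sets.
\begin{itemize}
\item Let $R_j$ be a reservoir for $F_j-V(F_j')$ in $G[Z_j]$ given by Lemma~\ref{lem:reservoir}, applied with $\e$ and $h$.
\item Let $R_j'$ be a reservoir for $F_j'$ in $G[Z_j\setminus R_j]$ given by Corollary~\ref{cor:crude}, so that $\chi(R_j')\leq 3|F_j'|+C_0m\log n$.
\item For each type $\tau$, let $R_j^\tau$ be a reservoir for $F_j^\tau$ in $G[Y_j^\tau]$ given by Corollary~\ref{cor:crude}, so that $\chi(R_j^\tau)\leq 3|F_j^\tau|+C_0m\log n$.
\end{itemize}
By Proposition~\ref{prop:combine}, $R_j\cup R_j'$ is a reservoir for $F_j$ in $G[Z_j]$. Form $G_{j+1}$ by deleting these six sets from $G_j$.

Finally, use Corollary~\ref{cor:crude} to find a reservoir $R_0$ for $T_0-\rho$ in $G_{L+1}$ with $\chi(R_0)\leq 3\eta n+C_0d\log n$. The next claim is where the layers and the reservoirs share their colours.

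\begin{claim}\label{clm:share}
For each $j\in[L]$, $\chi(K_j\cup R_j)\leq (1+6\e)n/L$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:share}]\renewcommand{\qedsymbol}{$\boxdot$}
Let $P$ be a set of $\lfloor (1+6\e)n/L\rfloor$ colours. As $n$ is large, $|P|\geq s+r$, so by~\ref{E1} we can properly colour $K_j$ using $P$. By~\ref{E3}, as $\theta\leq s$, $G[Z_j]$ has clique number at most $(L+1)r$. Let $t_0$ be given by Theorem~\ref{thm:KS} for $\e$ and this bound on the clique number. Write $R_j=R_{j,1}\cup\ldots\cup R_{j,2hq}$, with $t_1,\ldots,t_{2hq}$ as in Lemma~\ref{lem:reservoir}. By~\ref{C2}, \eqref{eq:theta} and~\eqref{eq:Fj},
\[
\sum_{i\in[2hq]}\lceil (1+\e)t_i+t_0+\theta\rceil\leq (1+\e)(1+4\e)\frac{n}{L}+\frac{\e n}{10L}+O(\log n)\leq |P|.
\]
Therefore, there are disjoint sets $P_i\subseteq P$, $i\in[2hq]$, with $|P_i|\geq (1+\e)t_i+t_0+\theta$. Give each vertex of $R_{j,i}$ the list of colours in $P_i$ which do not appear on its neighbours in $K_j$. As $R_{j,i}\subseteq Z_j$, each list has size at least $(1+\e)t_i+t_0$. By~\ref{C1} and Theorem~\ref{thm:KS}, each set $R_{j,i}$ can be properly coloured from these lists, which gives a proper colouring of $K_j\cup R_j$.
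\end{proof}

As we also have $\chi(K_0)\leq (1+6\e)n/L$, Claim~\ref{clm:share} and~\eqref{eq:small} show that the union of $K$ and all the reservoirs has chromatic number at most
\[
(L+1)(1+6\e)\frac{n}{L}+3\e n+12\eta n+O(\log n)+3\eta n+C_0d\log n<(1+12\e)n+C_0d\log n.
\]
Here we have used that $(1+1/L)(1+6\e)\leq 1+8\e$. Thus there is a vertex in $G_{L+1}-R_0$. Embed $\rho$ to this vertex, and use $R_0$ to extend this to an embedding of $T_0$ into $G_{L+1}$. The anchor of each component of $F$ is now the image of the parent of its root, and lies in $G_{L+1}$.

Next, we extend the embedding for $j=L,L-1,\ldots,1$ in turn, so that, at the start of step $j$, the set $U$ of used vertices lies in $G_{j+1}$. At this point no vertex of $F_j$ has been embedded, so $|U|+|F_j|\leq n$. At step $j$, do the following.
\begin{itemize}
\item Using the reservoir $R_j\cup R_j'$, place into $Z_j\setminus U$ all the components of $F_j$ whose anchors are in $Z_j$.
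\item For each type $\tau$, using the reservoir $R_j^\tau$, place into $Y_j^\tau\setminus U$ the vertices of $F_j^\tau$ which lie in components of $F_j$ whose anchors are in $Y_j^\tau$.
\end{itemize}
This is possible as $U$ is disjoint from each of these reservoirs. The five placements are in disjoint subsets of $V(G_j)$, so they do not overlap, and afterwards all the used vertices lie in $G_j$, as required.

So far, no vertex of $K$ has been used. For each $j\in[L]$, the part of $F_j$ which remains to be embedded consists of disjoint trees $T_x$. For each of these there is a type $\tau$ such that $x$ is a $\tau$-gate, no other ancestor of $x$ in $F$ is a $\tau$-gate, and the parent of $x$ has been embedded to a vertex $u\in Y_j^\tau$. For $j=1,\ldots,L$ in turn, we place these trees one at a time by Lemma~\ref{lem:route}, taking $U$ to be the current set of used vertices.

It remains to check the conditions of that lemma. While we are dealing with $F_j$, the only vertices of $T$ which have been placed in $K_j$ are vertices of $F_j$ which are not $m$-deep. Hence $|U\cap K_j|\leq \eta n$, and so, by~\eqref{eq:entries}, there are more than $5|U\cap K_j|$ $\tau$-entries for $u$ in $K_j$. Each vertex placed in $K_{j-1}$ either lies in $F_j$ or is not $m$-deep. Therefore, by~\eqref{eq:Fj} and as $n$ is large,
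\[
|U\cap K_{j-1}|\leq \frac{n}{L}+m+\eta n\leq (1+\e)\frac{n}{L}\leq (1-\e)(s-4mr),
\]
so that~\eqref{eq:space} holds. Thus every remaining tree can be placed, and $G$ contains a copy of $T$.
\end{proof}

\subsection{Random trees and the proof of Theorem~\ref{thm:main}}\label{subsec:random}

The local structure of a random tree is well understood, following Grimmett~\cite{Grimmett} and Aldous~\cite{Aldous}. We include the short calculation that we need.

\begin{lemma}\label{lem:random}
Let $T$ be a uniformly random oriented tree with vertex set $[n]$, rooted at a uniformly random vertex. For each $\alpha>0$, there are $h,m\in\mathbb{N}$ such that, for all sufficiently large $n$,
\begin{enumerate}[label=\textup{\textbf{\roman*)}}]
\item\label{rand1} the expected number of vertices of $T$ with height at least $h$ is at most $\alpha n$, and
\item\label{rand2} the expected number of vertices of $T$ which are not $m$-deep is at most $\alpha n$.
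\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_0\in[n]$ uniformly at random, and let $w_1,w_2,\ldots$ be its other ancestors, in order of their distance from $w_0$. Let $A_0=|T_{w_0}|$, and let $A_i=|T_{w_i}|-|T_{w_{i-1}}|$ for $i\geq 1$. Fix $\ell\in\mathbb{N}$ and $a_0,\ldots,a_\ell\in\mathbb{N}$, let $a=a_0+\ldots+a_\ell$, and suppose that $n>a$. Ignoring orientations, there are $n^n$ choices for the rooted tree and $w_0$, by Cayley's formula. A choice in which $A_i=a_i$ for each $0\leq i\leq \ell$ is specified by disjoint rooted trees with $a_0,\ldots,a_\ell$ and $n-a$ vertices, together with a vertex of the last tree to be the parent of $w_\ell$. Therefore, as $n\to\infty$,
\[
\P(A_i=a_i\text{ for each }0\leq i\leq \ell)=\frac{n!}{(n-a)!}\cdot\frac{(n-a)^{n-a}}{n^n}\prod_{i=0}^{\ell}\frac{a_i^{a_i-1}}{a_i!}\;\longrightarrow\;\prod_{i=0}^{\ell}\pi(a_i),
\]
where $\pi(b)=e^{-b}b^{b-1}/b!$. The numbers $\pi(b)$, $b\geq 1$, sum to 1, as they form the Borel distribution with parameter 1. Thus, with probability tending to 1, $w_\ell$ exists and is not the root, and $(A_0,\ldots,A_\ell)$ converges in distribution to $\ell+1$ independent samples from $\pi$.

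If $w_0$ has height at least $h$, then $A_0>h$. Hence~\ref{rand1} holds if we choose $h$ so that $\sum_{b>h}\pi(b)<\alpha$.

For~\ref{rand2}, choose $k$ so that $8(1-1/(4e))^k<\alpha/2$, and let $\ell=4k$. Then choose $m$ so that the sum of $\ell+1$ independent samples from $\pi$ exceeds $m$ with probability less than $\alpha/2$. For $i\in[2k]$ and a type $\tau=(\diamond,\circ)$, let $E_{i,\tau}$ be the event that $A_{2i}=1$, $w_{2i}$ has sign $\diamond$ and $w_{2i-1}$ has sign $\circ$. If this occurs, then $w_{2i-1}$ is the only child of $w_{2i}$, and so $w_{2i}$ is a $\tau$-gate. Given the underlying rooted tree and $w_0$, the signs are uniform and independent. In the limit, for each fixed $\tau$, the events $E_{i,\tau}$, $i\in[2k]$, are therefore independent, each with probability $\pi(1)/4=1/(4e)$.

It follows that, for large $n$, with probability at least $1-\alpha$ we have that $|T_{w_\ell}|\leq m$ and that, for each type $\tau$, the event $E_{i,\tau}$ occurs both for some $i\leq k$ and for some $i>k$. In this case $w_0$ is $m$-deep, which proves~\ref{rand2}.
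\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\e\leq 1/10$ and $\xi>0$, and let $T$ be as in Lemma~\ref{lem:random}. It is enough to show that, for large $n$, $T$ is $(1+13\e)n$-universal with probability at least $1-3\xi$.

Take $h$ from Lemma~\ref{lem:random} with $\alpha=\xi\e$, and let $\eta=\e^3/(1000h)$. Then take $m$ from Lemma~\ref{lem:random} with $\alpha=\xi\eta$. By Markov's inequality, for large $n$, each of~\ref{D1} and~\ref{D2} fails with probability at most $\xi$. R\'enyi and Szekeres~\cite{RSz} showed that, if $d$ is the height of $T$, then $d/\sqrt{n}$ converges in distribution. Thus, for large $n$, we have $C_0d\log n\leq \e n$ with probability at least $1-\xi$. When all three of these properties hold, $T$ is $(1+13\e)n$-universal by Theorem~\ref{thm:det}.
\end{proof}

\end{document}
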